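\documentclass[centertags]{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\graph}{graph}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title[A short proof of the invariant manifold theorem for SPDEs]
{A short proof of the invariant manifold theorem for stochastic
partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 37H10, 37L25, 37L55, 37D10}
\keywords{Invariant manifolds, random graph transform, generalized fixed
points, cone condition, spectral gap}

\begin{document}

\begin{abstract}
A semilinear evolution equation with linear multiplicative white noise has
a Lipschitz invariant manifold if its spectral gap is large enough. Duan, Lu
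and Schmalfu{\ss} obtained this manifold as the unique generalized fixed
point of a random graph transform. We give a short proof of their theorem,
with the same hypotheses and constants. It rests on one scalar function,
which satisfies a linear differential inequality along the difference of any
two solutions, and whose maximum over a Lipschitz graph is the vertical
distance to that graph. The proof also covers equality in the gap condition,
where the graph transform converges at the rate $1/t$.
\end{abstract}

\maketitle

\section{Introduction}

An invariant manifold reduces an evolution equation to a part of its
variables, the remaining ones being functions of these. This paper is about
how such a manifold is constructed when the equation is driven by noise.

For deterministic equations there are two classical constructions.
Hadamard's graph transform lets the flow act on Lipschitz graphs; see Hirsch,
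Pugh and Shub \cite{HPS} for maps. For partial differential equations it is
usually combined with invariant cones, as in Mallet-Paret and Sell
\cite{MPS}, Bates and Jones \cite{BJ}, Robinson \cite{Rob} and, in the
non-autonomous case, Koksch and Siegmund \cite{KS} and Chen \cite{Chen}. The
Lyapunov--Perron method solves an integral equation on a half-line. Sharp gap
conditions are due to Miklav\v{c}i\v{c} \cite{Mik}, Romanov \cite{Rom}, and
Latushkin and Layton \cite{LL}.

Building on the random graph transform of Schmalfu{\ss} \cite{Sch}, Duan, Lu
and Schmalfu{\ss} \cite{DLS03} treated the Stratonovich equation
\begin{equation}\label{spde}
d\phi=(A\phi+F(\phi))\,dt+\phi\circ dW
\end{equation}
in a separable Banach space $H=H^+\oplus H^-$. The operator $A$ has an
exponential dichotomy with exponents $\hat\lambda>\check\lambda$, and both
components of $F$ have Lipschitz constant $L$. Their main theorem
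\cite[Theorem 5.2]{DLS03} assumes $\hat\lambda-\check\lambda>4L$. It states
that the random graph transform has a unique generalized fixed point among
the maps $H^+\to H^-$ that vanish at zero and have Lipschitz constant at most
an explicit number $\kappa$, and that the graph of this fixed point is an
invariant manifold. Their proof solves a two-point integral system on short
random intervals, compares it with a planar boundary value problem by
monotone iteration, and glues the intervals together.

The shortest construction of the manifold that we know in the literature is
the Lyapunov--Perron argument, used for \eqref{spde} in \cite{DLS04}. It
needs a weighted space of paths, the equivalence of an integral equation with
a growth condition, a contraction estimate, and estimates for the dependence
on parameters. Even so, it proves only part of the theorem. It says nothing
about the graph transform, and it gives a Lipschitz constant larger than
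$\kappa$. Czaja, Kalita and Oliveira-Sousa \cite{CKO} recover $\kappa$ for
non-autonomous equations by adding a cone condition and an iterative
improvement of the constant.

We prove the whole theorem from two properties of the function
\[
q(x)=\|x^-\|-\kappa\|x^+\|,\qquad x=x^++x^-\in H^+\oplus H^-.
\]
First, once a scalar random factor is removed, $q$ satisfies
$q'\le\lambda_-q$ along the difference of any two solutions, for a constant
$\lambda_-$ and whatever the sign of $q$. Second, if $\gamma$ is
$\kappa$-Lipschitz, then
\[
\|x^--\gamma(x^+)\|=\max_{m\in\graph\gamma}q(x-m).
\]
Where $q\le0$, the first property shows that the flow preserves
$\kappa$-Lipschitz graphs. Where $q>0$, the two together show that it brings
these graphs closer to each other. The second property also gives
measurability. Only the forward initial value problem is used. There is no
weighted path space, no boundary value problem to estimate, no comparison
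system and no random time step. No result of \cite{DLS03} is assumed.

Several ingredients are borrowed. Differential inequalities for the norms of
the two components are standard in the cone method \cite{BJ,Rob}. Expressing
cone invariance and squeezing by a single differential inequality is the idea
of the strong cone condition of Zelik \cite{Zel} and Kostianko and Zelik
\cite{KZ}, who use a quadratic form in a Hilbert space. This is the closest
antecedent of our argument. The metric on graphs and the inversion of a
Lipschitz perturbation of the identity are as in \cite{HPS}, the pullback
limit is as in \cite{Sch,DLS03}, and the maximum formula is an instance of
McShane's formula \cite{McS}. Our contribution is to use the difference of the
norms at the exact slope $\kappa$ and to combine it with that formula. The
inequality then has no remainder term, holds in any Banach space, and yields
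the contraction estimate at once.

The gap condition enters only through the quadratic equation for $\kappa$,
which is still solvable when $\hat\lambda-\check\lambda=4L$. In that case the
contraction constants of \cite{DLS03} and \cite{DLS04} are equal to one. A
few more lines show that the theorem nevertheless remains true. We have not
found this case in the literature.

Section~\ref{s2} fixes the setting. The graph transform is constructed in
Section~\ref{s3} and its generalized fixed point in Section~\ref{s4}.
Section~\ref{s5} contains the main theorem, its consequence for \eqref{spde},
and the case of equality.

\section{Random dynamical systems}\label{s2}

Let $\Omega$ be the set of continuous functions $\omega:\R\to\R$ with
$\omega(0)=0$ and $\omega(t)=o(|t|)$ as $t\to\pm\infty$. It carries the Borel
$\sigma$-algebra of the compact open topology, the Wiener measure, and the
shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Any shift-invariant Borel
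subset of full measure would serve equally well. The stationary
Ornstein--Uhlenbeck variable and its integral are
\[
z(\omega)=-\int_{-\infty}^0e^\tau\omega(\tau)\,d\tau,\qquad
Z(t,\omega)=\int_0^tz(\theta_\tau\omega)\,d\tau .
\]
For the main theorem we need only that $z$ is measurable and that
$t\mapsto z(\theta_t\omega)=\omega(t)-e^{-t}\int_{-\infty}^te^\tau
\omega(\tau)\,d\tau$ is continuous.

The hypotheses on the equation are those of \cite{DLS03}. The operator $A$
generates a strongly continuous semigroup $S(t)$ on a separable Banach space
$H$. Bounded projections $\pi^+$ and $\pi^-=I-\pi^+$ commute with $S(t)$, and
we write $x^\pm=\pi^\pm x$ and $H^\pm=\pi^\pm H$. On $H^+$ each $S(t)$ is an
isomorphism, with inverse $S(-t)$. For some $\hat\lambda>\check\lambda$ and
all $t\ge0$,
\begin{equation}\label{dich}
\|S(-t)x^+\|\le e^{-\hat\lambda t}\|x^+\|,\qquad
\|S(t)x^-\|\le e^{\check\lambda t}\|x^-\|.
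\end{equation}
The map $F:H\to H$ satisfies, for some $L>0$,
\begin{equation}\label{lip}
F(0)=0,\qquad \|\pi^\pm(F(x)-F(\bar x))\|\le L\|x-\bar x\|.
\end{equation}

The main theorem concerns the random equation
\begin{equation}\label{rpde}
\frac{d\phi}{dt}=A\phi+z(\theta_t\omega)\phi+G(\theta_t\omega,\phi),\qquad
G(\omega,x)=e^{-z(\omega)}F(e^{z(\omega)}x),
\end{equation}
which is conjugate to \eqref{spde}; see Section~\ref{s5}. Its mild solution
with initial value $x$ is $\phi(t,\omega,x)=e^{Z(t,\omega)}u(t,\omega,x)$,
where $u(0)=x$ and
\begin{equation}\label{mild}
u(t)=S(t-s)u(s)+\int_s^tS(t-\tau)f(\tau,u(\tau))\,d\tau,\qquad 0\le s\le t.
\end{equation}
Here $f(\tau,u)=c^{-1}F(cu)$ with $c=e^{Z(\tau,\omega)+z(\theta_\tau\omega)}$.
So $f$ is continuous, and $f(\tau,\cdot)$ satisfies \eqref{lip} for all
$\tau$ and $\omega$.

For a continuous nonlinearity that is uniformly Lipschitz in $u$, Picard
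iteration converges to the unique continuous solution of \eqref{mild}
\cite[Theorem 6.1.2]{Paz}. The iterates are measurable in $(t,\omega,x)$, and
hence so is $\phi$. Uniqueness gives $\phi(t,\omega,0)=0$ and the cocycle
identity
\[
\phi(t+s,\omega,x)=\phi(t,\theta_s\omega,\phi(s,\omega,x)),\qquad s,t\ge0.
\]
Thus $\phi$ is a random dynamical system. It is continuous in $x$, and with
$N=\sup_{0\le t\le1}\|S(t)\|$ and $C=Ne^{2LN}$, Gronwall's lemma gives
\begin{equation}\label{gron}
\|u(t,\omega,x)-u(t,\omega,\bar x)\|\le C\|x-\bar x\|,\qquad
0\le t\le1,\ \omega\in\Omega.
\end{equation}

\section{Random graph transform}\label{s3}

In this section we assume $\hat\lambda-\check\lambda\ge4L$. Let $\kappa$ be
the unique number in $(0,1]$ with
\begin{equation}\label{kappa}
L(1+\kappa)^2=(\hat\lambda-\check\lambda)\kappa,
\end{equation}
and put
\[
\lambda_+=\hat\lambda-L(1+\kappa),\qquad \lambda_-=\check\lambda+L(1+\kappa).
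\]
Then $\lambda_+-\lambda_-=L(1-\kappa^2)/\kappa$, which is positive exactly
when $\hat\lambda-\check\lambda>4L$. These are the constants of \cite{DLS03}:
the matrix
\[
B=\begin{pmatrix}\hat\lambda-L&-L\\ L&\check\lambda+L\end{pmatrix}
\]
has eigenvalues $\lambda_\pm$, and $(1,\kappa)$ is an eigenvector for
$\lambda_+$.

Let $\cH$ be the set of $\kappa$-Lipschitz maps $\gamma:H^+\to H^-$ with
$\gamma(0)=0$, and set
\[
\graph\gamma=\{y+\gamma(y):y\in H^+\},\qquad
d(\gamma_1,\gamma_2)=\sup_{y\ne0}\frac{\|\gamma_1(y)-\gamma_2(y)\|}{\|y\|}.
\]
The metric $d$ is bounded by $2\kappa$. It is complete, because a Cauchy
sequence converges pointwise, and both the Lipschitz bound and the Cauchy
estimate pass to the limit.

Recall that $q(x)=\|x^-\|-\kappa\|x^+\|$. Everything will follow from the
next estimate.

\begin{lemma}\label{key}
Let $x,\bar x\in H$ and $\delta(t)=\phi(t,\omega,x)-\phi(t,\omega,\bar x)$.
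For all $t\ge0$,
\begin{align}
q(\delta(t))&\le e^{\lambda_-t+Z(t,\omega)}\,q(x-\bar x),\label{q}\\
\|\delta(t)^+\|&\ge e^{\lambda_+t+Z(t,\omega)}\,\|x^+-\bar x^+\|
\qquad\text{if } q(x-\bar x)\le0.\label{exp}
\end{align}
\end{lemma}

\begin{proof}
Let $W(t)$ and $V(t)$ be the norms of the $H^+$ and $H^-$ components of
$e^{-Z(t,\omega)}\delta(t)=u(t,\omega,x)-u(t,\omega,\bar x)$, and let
$Q=V-\kappa W$. Subtract the two equations \eqref{mild} on $[t,t+h]$, project,
and apply $S(-h)$ to the $H^+$ component. By \eqref{dich} and \eqref{lip},
\begin{align*}
e^{-\check\lambda h}V(t+h)&\le V(t)+L\int_0^he^{-\check\lambda s}(W+V)(t+s)\,ds,\\
e^{-\hat\lambda h}W(t+h)&\ge W(t)-L\int_0^he^{-\hat\lambda s}(W+V)(t+s)\,ds.
\end{align*}
Since $W$ and $V$ are continuous, the upper and lower right Dini derivatives
satisfy
\[
D^+V\le\check\lambda V+L(W+V),\qquad D_+W\ge\hat\lambda W-L(W+V).
\]
Equation \eqref{kappa} says that $\kappa\hat\lambda-L(1+\kappa)=\kappa\lambda_-$.
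Therefore
\begin{equation}\label{tri}
\begin{aligned}
D^+Q&\le\lambda_-V-\bigl(\kappa\hat\lambda-L(1+\kappa)\bigr)W=\lambda_-Q,\\
D_+W&\ge\hat\lambda W-L(W+\kappa W+Q)=\lambda_+W-LQ.
\end{aligned}
\end{equation}
A continuous function with $D^+\le0$ everywhere is nonincreasing. Hence
$e^{-\lambda_-t}Q$ is nonincreasing, which is \eqref{q}. If $Q(0)\le0$, then
$Q\le0$ throughout. In that case $e^{-\lambda_+t}W$ is nondecreasing, which is
\eqref{exp}.
\end{proof}

\begin{lemma}\label{graphs}
For all $t\ge0$, $\omega\in\Omega$ and $\gamma\in\cH$, the map
$\phi(t,\omega,\cdot)$ takes $\graph\gamma$ bijectively onto the graph of an
element $\Phi(t,\omega,\gamma)$ of $\cH$.
\end{lemma}

\begin{proof}
Put $P(y)=\pi^+\phi(t,\omega,y+\gamma(y))$. Any two points $x,\bar x$ of
$\graph\gamma$ satisfy $q(x-\bar x)\le0$. So $P$ is injective by \eqref{exp},
and by \eqref{q} the image of $\graph\gamma$ is the graph of a
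$\kappa$-Lipschitz map on $P(H^+)$ that vanishes at $0$.

It remains to show that $P(H^+)=H^+$. By \eqref{mild},
\[
e^{-Z(t,\omega)}S(-t)P(y)
=y+\int_0^tS(-\tau)\pi^+f\bigl(\tau,u(\tau,\omega,y+\gamma(y))\bigr)\,d\tau.
\]
For $t\le1$, \eqref{gron} shows that the integral has Lipschitz constant at
most $2CLe^{|\hat\lambda|}t$ in $y$. This is at most $1/2$ for $t\le t_0$,
where $t_0>0$ depends on neither $\omega$ nor $\gamma$. The identity plus a
contraction maps $H^+$ onto itself, by Banach's fixed point theorem. This
proves the lemma for $t\le t_0$. By the cocycle identity, every
$\phi(t,\omega,\cdot)$ is a composition of finitely many such steps.
\end{proof}

We call $\Phi$ the \emph{random graph transform}. It inherits from $\phi$ the
identities $\Phi(0,\omega,\gamma)=\gamma$ and
\begin{equation}\label{coc}
\Phi(t+s,\omega,\gamma)=\Phi(t,\theta_s\omega,\Phi(s,\omega,\gamma)).
\end{equation}

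\begin{remark}
This is the transform of \cite{DLS03}. There $\Phi(T,\omega,\gamma)(y)$ is
defined as $v(T)$, where
\begin{align*}
w(t)&=U(t,T)y-\int_t^TU(t,\tau)\pi^+G(\theta_\tau\omega,w(\tau)+v(\tau))\,d\tau,\\
v(t)&=U(t,0)\gamma(w(0))+\int_0^tU(t,\tau)\pi^-G(\theta_\tau\omega,w(\tau)+v(\tau))\,d\tau
\end{align*}
and $U(t,\tau)=e^{Z(t,\omega)-Z(\tau,\omega)}S(t-\tau)$. Since $U$ is
invertible on $H^+$, this system says exactly that $w+v$ is a mild solution of
\eqref{rpde} that starts on $\graph\gamma$ and has $w(T)=y$. By
Lemma~\ref{graphs} it has one and only one solution for every $T$ and $y$, and
the two definitions agree.
\end{remark}

Write $\Delta(x,\gamma)=\|x^--\gamma(x^+)\|$ for the vertical distance from
$x$ to the graph of $\gamma\in\cH$. For $m\in\graph\gamma$ we have
\[
q(x-m)=\|x^--\gamma(m^+)\|-\kappa\|x^+-m^+\|\le\|x^--\gamma(x^+)\|,
\]
with equality when $m^+=x^+$. Thus
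\begin{equation}\label{max}
\Delta(x,\gamma)=\max_{m\in\graph\gamma}q(x-m).
\end{equation}

\begin{lemma}\label{dist}
For all $x\in H$ and $\gamma\in\cH$,
\begin{equation}\label{attr}
\Delta\bigl(\phi(t,\omega,x),\Phi(t,\omega,\gamma)\bigr)
\le e^{\lambda_-t+Z(t,\omega)}\Delta(x,\gamma).
\end{equation}
Moreover, $(t,\omega)\mapsto\Phi(t,\omega,\gamma)(y)$ is measurable for each
$y\in H^+$.
\end{lemma}

\begin{proof}
Maximize both sides of \eqref{q} over $\bar x\in\graph\gamma$. By
Lemma~\ref{graphs} and \eqref{max}, the result is \eqref{attr}.

If $\{m_j\}$ is a countable dense subset of $\graph\gamma$, then
$\{\phi(t,\omega,m_j)\}$ is dense in $\graph\Phi(t,\omega,\gamma)$. So for
each $v\in H^-$, \eqref{max} shows that
\[
\|v-\Phi(t,\omega,\gamma)(y)\|=\sup_jq\bigl(y+v-\phi(t,\omega,m_j)\bigr)
\]
is measurable. This suffices, since balls generate the Borel sets of the
separable space $H^-$.
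\end{proof}

\section{Generalized fixed points}\label{s4}

A map $\gamma^*:\Omega\to\cH$ is a \emph{generalized fixed point} of $\Phi$ if
\[
\Phi(t,\omega,\gamma^*(\omega))=\gamma^*(\theta_t\omega)
\qquad\text{for all }t\ge0,\ \omega\in\Omega.
\]

\begin{lemma}\label{contr}
If $\hat\lambda-\check\lambda\ge4L$, then for all $\gamma_1,\gamma_2\in\cH$,
\[
d\bigl(\Phi(t,\omega,\gamma_1),\Phi(t,\omega,\gamma_2)\bigr)
\le e^{(\lambda_--\lambda_+)t}\,d(\gamma_1,\gamma_2).
\]
\end{lemma}

\begin{proof}
Given $y\in H^+$, choose $x\in\graph\gamma_1$ with $\pi^+\phi(t,\omega,x)=y$.
By \eqref{attr} with $\gamma=\gamma_2$,
\[
\|\Phi(t,\omega,\gamma_1)(y)-\Phi(t,\omega,\gamma_2)(y)\|
\le e^{\lambda_-t+Z(t,\omega)}\,d(\gamma_1,\gamma_2)\,\|x^+\|.
\]
By \eqref{exp} with $\bar x=0$, we have
$\|x^+\|\le e^{-\lambda_+t-Z(t,\omega)}\|y\|$.
\end{proof}

\begin{theorem}\label{fix}
If $\hat\lambda-\check\lambda>4L$, then $\Phi$ has exactly one generalized
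fixed point $\gamma^*$. For all $\gamma\in\cH$, $\omega\in\Omega$ and $t\ge0$,
\begin{equation}\label{rate}
d\bigl(\Phi(t,\theta_{-t}\omega,\gamma),\gamma^*(\omega)\bigr)
\le2\kappa e^{(\lambda_--\lambda_+)t}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{coc}, the sets $\cH_t(\omega)=\Phi(t,\theta_{-t}\omega,\cH)$
decrease with $t$. By Lemma~\ref{contr}, their diameters are at most
$2\kappa e^{(\lambda_--\lambda_+)t}$, which tends to $0$. Since $\cH$ is
complete, their closures have exactly one common point $\gamma^*(\omega)$, and
\eqref{rate} holds. Now let $t\to\infty$ in
\[
\Phi\bigl(s,\omega,\Phi(t,\theta_{-t}\omega,0)\bigr)
=\Phi(t+s,\theta_{-t-s}\theta_s\omega,0).
\]
As $\Phi(s,\omega,\cdot)$ is continuous by Lemma~\ref{contr}, we obtain
$\Phi(s,\omega,\gamma^*(\omega))=\gamma^*(\theta_s\omega)$. Finally, the value
at $\omega$ of any generalized fixed point lies in every $\cH_t(\omega)$, so
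it equals $\gamma^*(\omega)$.
\end{proof}

\section{Random invariant manifolds}\label{s5}

\begin{definition}
A family of graphs $M(\omega)$ of Lipschitz maps $H^+\to H^-$ is a
\emph{Lipschitz invariant manifold} of $\phi$ if
$\phi(t,\omega,M(\omega))\subset M(\theta_t\omega)$ for all $t\ge0$ and
$\omega\in\Omega$, and $\omega\mapsto\operatorname{dist}(x,M(\omega))$ is
measurable for each $x\in H$.
\end{definition}

We can now state the main theorem of \cite{DLS03}, together with its
measurability assertion.

\begin{theorem}\label{main}
Assume \eqref{dich}, \eqref{lip} and $\hat\lambda-\check\lambda>4L$. Then the
random graph transform is a cocycle on $\cH$, defined for all $t\ge0$ and
$\omega\in\Omega$, and it has a unique generalized fixed point $\gamma^*$ in
$\cH$. The family $M(\omega)=\graph\gamma^*(\omega)$ is a Lipschitz invariant
manifold of the random dynamical system $\phi$ generated by \eqref{rpde}. In
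fact $\phi(t,\omega,M(\omega))=M(\theta_t\omega)$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{graphs} and Theorem~\ref{fix}. By the
definition of $\Phi$, the fixed point equation is the equality
$\phi(t,\omega,M(\omega))=M(\theta_t\omega)$. For each $y\in H^+$, the map
$\omega\mapsto\gamma^*(\omega)(y)=\lim_n\Phi(n,\theta_{-n}\omega,0)(y)$ is
measurable by Lemma~\ref{dist}. Hence so is
$\operatorname{dist}(x,M(\omega))=\inf_j\|x-y_j-\gamma^*(\omega)(y_j)\|$,
where $\{y_j\}$ is a countable dense subset of $H^+$.
\end{proof}

This completes the proof of the main theorem. The rest of the section
contains complements.

We first return to \eqref{spde}. Put
$I(t)=\int_{-\infty}^0e^\tau\omega(t+\tau)\,d\tau$, which is $o(|t|)$. Then
\[
z(\theta_t\omega)=\omega(t)-I(t)=I'(t),\qquad Z(t,\omega)=I(t)+z(\omega),
\]
so both are $o(|t|)$. It also follows that the conjugate cocycle
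\[
\hat\phi(t,\omega,x)=e^{z(\theta_t\omega)}\phi(t,\omega,e^{-z(\omega)}x)
\]
equals $e^{\omega(t)}\tilde u(t)$, where $\tilde u$ is the mild solution of
$\tilde u'=A\tilde u+e^{-\omega(t)}F(e^{\omega(t)}\tilde u)$ with
$\tilde u(0)=x$. For $\ell\in H^*$ the process
$s\mapsto\ell(S(t-s)\tilde u(s))$ is adapted and $C^1$ on $[0,t]$. It\^o's
formula for its product with $e^{\omega(s)}$ gives the mild form of
$d\hat\phi=(A\hat\phi+F(\hat\phi)+\frac12\hat\phi)\,dt+\hat\phi\,dW$, tested
against $\ell$. So $\hat\phi$ is a version of the solution of \eqref{spde}.

\begin{theorem}\label{sp}
Under the hypotheses of Theorem~\ref{main},
$\hat M(\omega)=e^{z(\omega)}M(\omega)$ is a Lipschitz invariant manifold of
$\hat\phi$. If $\lambda_+>0$, then $M$ and $\hat M$ are unstable manifolds:
each of their points has a backward orbit in the manifold that tends to $0$
exponentially.
\end{theorem}

\begin{proof}
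The set $\hat M(\omega)$ is the graph of the $\kappa$-Lipschitz map
$y\mapsto e^{z(\omega)}\gamma^*(\omega)(e^{-z(\omega)}y)$. Invariance and
measurability carry over by conjugacy. For $x\in M(\omega)$,
Lemma~\ref{graphs} gives a unique $x_{-t}\in M(\theta_{-t}\omega)$ with
$\phi(t,\theta_{-t}\omega,x_{-t})=x$. Since
$Z(t,\theta_{-t}\omega)=-Z(-t,\omega)$, \eqref{exp} gives
\[
\|x_{-t}\|\le(1+\kappa)e^{-\lambda_+t+Z(-t,\omega)}\|x^+\|.
\]
The corresponding orbit in $\hat M$ is $e^{z(\theta_{-t}\omega)}x_{-t}$. Both
$Z(-t,\omega)$ and $z(\theta_{-t}\omega)$ are $o(t)$, and the claim follows.
\end{proof}

\begin{remark}
In the discussion after its main theorem, \cite{DLS03} states the unstable
property under the assumption $\hat\lambda>0>\check\lambda$. The argument
there also needs $\lambda_+>0$, and the assumption as stated is not enough.
For $A=\operatorname{diag}(\frac12,-4)$ on $\R^2$, $F(x)=-x$ and $L=1$, the
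manifold is $H^+$, and all its nonzero backward orbits are unbounded.
\end{remark}

Next we keep the term $-LQ$ in \eqref{tri}, which was discarded in the proof
of \eqref{exp}.

\begin{theorem}\label{crit}
Theorems~\ref{fix}, \ref{main} and~\ref{sp} remain true when
$\hat\lambda-\check\lambda=4L$, with $2/(1+Lt)$ on the right side of
\eqref{rate}.
\end{theorem}

\begin{proof}
Now $\kappa=1$ and $\lambda_+=\lambda_-=:\lambda$. Strict inequality was used
only to bound the diameter of $\cH_t(\omega)$. So it suffices to show that
\[
d\bigl(\Phi(t,\omega,0),\Phi(t,\omega,\gamma)\bigr)\le\frac1{1+Lt}
\qquad\text{for all }\gamma\in\cH,\ \omega\in\Omega.
\]
Given $y\in H^+$, choose $x\in H^+$ with $\pi^+\phi(t,\omega,x)=y$, and apply
\eqref{tri} with $\bar x=0$. The first inequality gives
$Q(s)\le-e^{\lambda s}\|x\|$. The second then gives
$D_+(e^{-\lambda s}W)\ge L\|x\|$, so that
$\|y\|\ge e^{\lambda t+Z(t,\omega)}(1+Lt)\|x\|$. By \eqref{attr},
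\[
\|\Phi(t,\omega,0)(y)-\Phi(t,\omega,\gamma)(y)\|
\le e^{\lambda t+Z(t,\omega)}\|\gamma(x)\|\le\frac{\|y\|}{1+Lt}.\qedhere
\]
\end{proof}

\begin{remark}
The planar example of \cite{DLS03} shows that Theorem~\ref{crit} is sharp.
Take $H=\R^2$ with the $\ell^1$ norm,
$A=\operatorname{diag}(\hat\lambda,\check\lambda)$ and
$F(w,v)=L(w+v)(-1,1)$, so that $\phi(t,\omega,\cdot)=e^{Z(t,\omega)}e^{tB}$.
If $0<\hat\lambda-\check\lambda<4L$, the eigenvalues of $B$ are not real.
Every nonzero orbit then meets $H^-\setminus\{0\}$, and no family of graphs
through the origin is invariant. If $\hat\lambda-\check\lambda=4L$, the
diagonal is invariant and $\Phi(t,\omega,0)$ is the line of slope
$Lt/(1+Lt)$, so the rate $1/t$ cannot be improved. The exact threshold is
therefore $\hat\lambda-\check\lambda\ge4L$, and not the strict inequality
named in the closing remark of \cite{DLS03}.
\end{remark}

\begin{remark}
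As in \cite{DLS03}, the bound in the dichotomy has been taken equal to one.
If \eqref{dich} holds with a factor $K\ge1$, pass to the usual adapted norm
\[
|x|=\sup_{t\ge0}e^{\hat\lambda t}\|S(-t)x^+\|
+\sup_{t\ge0}e^{-\check\lambda t}\|S(t)x^-\|.
\]
In this norm \eqref{dich} holds as written and \eqref{lip} holds with $KL$ in
place of $L$. All results then apply when $\hat\lambda-\check\lambda\ge4KL$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ}
P.~W. Bates and C.~K.~R.~T. Jones.
\newblock Invariant manifolds for semilinear partial differential equations.
\newblock {\em Dynamics Reported}, 2:1--38, 1989.

\bibitem{Chen}
D.~Chen.
\newblock The exponential dichotomy and invariant manifolds for some classes
of differential equations.
\newblock arXiv:1903.08040, 2019.

\bibitem{CKO}
R.~Czaja, P.~Kalita, and A.~N. Oliveira-Sousa.
\newblock $C^1$ invariant, stable and inertial manifolds for non-autonomous
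dynamical systems.
\newblock arXiv:2508.00165, 2025.

\bibitem{DLS03}
J.~Duan, K.~Lu, and B.~Schmalfu{\ss}.
\newblock Invariant manifolds for stochastic partial differential equations.
\newblock {\em Ann. Probab.}, 31:2109--2135, 2003.
\newblock Numbering as in arXiv:math/0409485.

\bibitem{DLS04}
J.~Duan, K.~Lu, and B.~Schmalfu{\ss}.
\newblock Smooth stable and unstable manifolds for stochastic evolutionary
equations.
\newblock {\em J. Dynam. Differential Equations}, 16:949--972, 2004.
\newblock arXiv:math/0409483.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\newblock {\em Invariant Manifolds}.
\newblock Lecture Notes in Mathematics 583. Springer, Berlin, 1977.

\bibitem{KS}
N.~Koksch and S.~Siegmund.
\newblock Pullback attracting inertial manifolds for nonautonomous dynamical
systems.
\newblock {\em J. Dynam. Differential Equations}, 14:889--941, 2002.

\bibitem{KZ}
A.~Kostianko and S.~Zelik.
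\newblock Inertial manifolds for the 3D Cahn--Hilliard equations with periodic
boundary conditions.
\newblock {\em Commun. Pure Appl. Anal.}, 14:2069--2094, 2015.
\newblock arXiv:1412.4436.

\bibitem{LL}
Y.~Latushkin and B.~Layton.
\newblock The optimal gap condition for invariant manifolds.
\newblock {\em Discrete Contin. Dynam. Systems}, 5:233--268, 1999.

\bibitem{MPS}
J.~Mallet-Paret and G.~R. Sell.
\newblock Inertial manifolds for reaction diffusion equations in higher space
dimensions.
\newblock {\em J. Amer. Math. Soc.}, 1:805--866, 1988.

\bibitem{McS}
E.~J. McShane.
\newblock Extension of range of functions.
\newblock {\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Mik}
M.~Miklav\v{c}i\v{c}.
\newblock A sharp condition for existence of an inertial manifold.
\newblock {\em J. Dynam. Differential Equations}, 3:437--456, 1991.

\bibitem{Paz}
A.~Pazy.
\newblock {\em Semigroups of Linear Operators and Applications to Partial
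Differential Equations}.
\newblock Springer, New York, 1983.

\bibitem{Rob}
J.~C. Robinson.
\newblock Inertial manifolds and the cone condition.
\newblock {\em Dynam. Systems Appl.}, 2:311--330, 1993.

\bibitem{Rom}
A.~V. Romanov.
\newblock Sharp estimates of the dimension of inertial manifolds for nonlinear
parabolic equations.
\newblock {\em Russian Acad. Sci. Izv. Math.}, 43:31--47, 1994.

\bibitem{Sch}
B.~Schmalfu{\ss}.
\newblock A random fixed point theorem and the random graph transformation.
\newblock {\em J. Math. Anal. Appl.}, 225:91--113, 1998.

\bibitem{Zel}
S.~Zelik.
\newblock Inertial manifolds and finite-dimensional reduction for dissipative
PDEs.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 144:1245--1327, 2014.
\newblock arXiv:1303.4457.

\end{thebibliography}
\end{document}
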